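\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\ue}{\underline{\epsilon}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\so}{_{(1)}}
\newcommand{\st}{_{(2)}}
\newcommand{\sth}{_{(3)}}
\newcommand{\sfo}{_{(4)}}

\begin{document}

\title[Strongly bicovariant exterior algebras]{A short proof of the structure theorem for strongly bicovariant exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, Hopf algebra, differential calculus, bicovariant, crossed module, bosonisation}
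\subjclass[2020]{Primary 16T05, 58B32}

\begin{abstract}
Majid and Tao showed that a generalised bicovariant differential exterior algebra $(\Omega,\extd)$ on a Hopf algebra $A$ is strongly bicovariant exactly when its left-invariant forms $\Lambda$ are a braided-super Hopf algebra whose differential obeys a twisted coderivation rule. We give a short proof by embedding the braided tensor square of $\Lambda$ in the usual tensor square of $\Omega$. Under the embedding, the twisted rule becomes the ordinary one restricted to $\Lambda$, and the latter need only be tested on generators. The same embedding supplies the Radford--Majid correspondence, so the only result we quote is the Hopf module lemma. The antipode of $A$ need not be bijective.
\end{abstract}

\maketitle

\section{Introduction}

The de Rham complex of a Lie group can be rebuilt from the functions, the left-invariant forms and the Maurer--Cartan equation. Woronowicz \cite{Wor} carried this picture over to a Hopf algebra $A$, and Brzezi\'nski \cite{Brz} showed that the resulting exterior algebra is a super-Hopf algebra. Majid and Tao \cite{MT} removed the requirement that forms be generated by functions and their differentials. In that setting they called $(\Omega,\extd)$ \emph{strongly bicovariant} when $\Omega$ is a graded super-Hopf algebra and $\extd$ is a super-coderivation as well as a super-derivation. Their main structure theorem, \cite[Theorem~3.7]{MT}, expresses this in terms of the algebra $\Lambda$ of left-invariant forms and the restriction $\delta$ of $\extd$ to it. Here $\Lambda$ has to be a braided-super Hopf algebra in the category of right $A$-crossed modules, and $\delta$ has to be a coderivation up to a correction term built from the Maurer--Cartan form. The constructions and the higher order duality in \cite{MT} rest on this result, and our purpose is to give it a short proof.

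The proof in \cite{MT} quotes a super version of the Radford--Majid theorem \cite{Rad,Ma:skl}. It then expands the coderivation identity on a general element of $A\tens\Lambda$, in four tensor factors, and matches the terms using the braided product rule and the properties of the Maurer--Cartan form. Further calculations on general elements establish its setting \cite[Propositions~3.2 and~3.3]{MT}. We replace these by checks on the generating subalgebras $A$ and $\Lambda$, together with one injective map
\[ J:\Lambda\tens\Lambda\to\Omega\tens\Omega,\qquad J(x\tens y)=\Delta_R(x)(1\tens y).\]
Section~2 shows that $J$ takes the braided product to the ordinary one, and deduces the Radford--Majid correspondence in the graded form that we need. Section~3 adds the differential. A single use of the Leibniz rule shows that the usual differential of $\Omega\tens\Omega$ pulls back along $J$ to the corrected one of Majid and Tao. This proves both directions of their theorem (Theorem~\ref{main}) at once, and the step involves no calculation with the braiding, the action of $A$ or the cocycle identity. Section~4 records how the other two theorems of \cite{MT}, on first order calculi and on augmentations, are obtained.

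The statements proved here are those of \cite{MT} and \cite{Rad,Ma:skl}, and the tools also have precedents. The map $J$ comes from the standard description of the cotensor product of Hopf bimodules, cf.\ \cite{Sch}, and Bespalov and Drabant \cite[Section~1]{BD} use the inclusion of that cotensor product to treat bialgebras with a projection. Testing a derivation on generators is an old device, which Aziz and Majid \cite[Lemma~2.1]{AM} apply to the coderivation property of a tensor product of calculi. Majid \cite[Lemma~2.1]{Ma:hod} verifies the twisted rule for standard calculi by an induction inside $\Lambda$, and then appeals to \cite{MT} to pass to $\Omega$. Our contribution is to make that passage by combining the two tools, through the identity (\ref{key}).

\section{Covariant algebras on a Hopf algebra}

Throughout, $k$ is any field and $A$ is any Hopf algebra over $k$. We write $\Delta a=a\so\tens a\st$, $A^+=\ker\eps$ and $\pi(a)=a-\eps(a)1$. Gradings are by $\mathbb N_0$, and formulae are written for homogeneous elements. Tensor products of graded algebras carry the sign rule $(u\tens v)(u'\tens v')=(-1)^{|v||u'|}uu'\tens vv'$. A right coaction and its iterate are written $x_0\tens x_1$ and $x_0\tens x_1\tens x_2$.

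\subsection{Cross products}

A \emph{left covariant algebra} on $A$ is a graded algebra $\Omega$ with $\Omega^0=A$ and a degree-preserving left coaction $\Delta_Lw=w_{-1}\tens w_0$ which is an algebra map extending the coproduct of $A$. Let $\Lambda=\{\eta\in\Omega\mid\Delta_L\eta=1\tens\eta\}$. This is a graded right $A$-module algebra under $\eta\ra a=(Sa\so)\eta a\st$, with $\Lambda^0=k$ and
\begin{equation}\label{cross}
\eta a=a\so(\eta\ra a\st).
\end{equation}
The Hopf module lemma \cite[Theorem~4.1.1]{Swe} says that multiplication $A\tens\Lambda\to\Omega$ is bijective. Thus $\Omega$ is the cross product $A\ltimes\Lambda$, the algebra generated by $A$ and $\Lambda$ subject to (\ref{cross}). Conversely, every graded right $A$-module algebra with $\Lambda^0=k$ gives a left covariant algebra in this way, with $\Delta_L(a\eta)=a\so\tens a\st\eta$. We define $p:\Omega\to\Lambda$ by $p(a\eta)=\eps(a)\eta$, so that
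\begin{equation}\label{recover}
w=w_{-1}\,p(w_0),\qquad\forall w\in\Omega.
\end{equation}

We shall use three elementary facts, in which $R$ is any algebra.
\begin{itemize}
\item[(E)] \emph{Extension.} Algebra maps $A\to R$ and $\Lambda\to R$ extend to an algebra map $\Omega\to R$ iff they respect (\ref{cross}).
\item[(G)] \emph{Generators.} Two algebra maps $\Omega\to R$ which agree on $A$ and on $\Lambda$ are equal. The same holds for two derivations, or two super-derivations, along an algebra map $f:\Omega\to R$. The latter are the linear maps with $F(uv)=F(u)f(v)+(-1)^{|u|}f(u)F(v)$.
\item[(C)] \emph{Cancellation.} If $f:A\to R$ is an algebra map and $X,Y:A\to R$ are linear, then $f(a\so)X(a\st)=f(a\so)Y(a\st)$ for all $a$ iff $X=Y$. Indeed, $f$ has convolution inverse $f\circ S$.
\end{itemize}

We call $\Omega$ \emph{bicovariant} if it also has a degree-preserving right coaction $\Delta_R$ which commutes with $\Delta_L$ and is an algebra map extending the coproduct of $A$. Such a coaction restricts to $\Lambda$. By (E), a graded comodule algebra structure on $\Lambda$ extends to $\Omega$ iff $\Delta_R(\eta)\Delta(a)=\Delta(a\so)\Delta_R(\eta\ra a\st)$, the remaining axioms then holding by (G). The left side equals $\Delta(a\so)(\eta_0\ra a\sth\tens (Sa\st)\eta_1a\sfo)$, so by (C) the requirement is
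\[ \Delta_R(\eta\ra a)=\eta_0\ra a\st\tens(Sa\so)\eta_1a\sth.\]
This is the definition of a right $A$-crossed module. We have recovered the familiar fact that $\Omega$ is bicovariant iff $\Lambda$ is a graded algebra in the category of right $A$-crossed modules.

\subsection{The braided tensor square}

Let $\Omega$ be bicovariant. We give $\Lambda\tens\Lambda$ the tensor product action and coaction, and the braided-super product
\[ (x\tens y)\cdot(x'\tens y')=(-1)^{|y||x'|}\,xx'_0\tens(y\ra x'_1)y'.\]
This makes sense whether or not $S$ is bijective. Define
\[ J:\Lambda\tens\Lambda\to\Omega\tens\Omega,\qquad J(x\tens y)=\Delta_R(x)(1\tens y)=x_0\tens x_1y.\]

\begin{lemma}\label{J}
(1) $J$ is injective, and its image contains every $t\in\Lambda\tens\Omega$ such that $(\Delta_R\tens\id)t=(\id\tens\Delta_L)t$.

(2) For all $u,v\in\Lambda\tens\Lambda$ and $a\in A$,
\begin{gather*}
J(u)J(v)=J(u\cdot v),\qquad J(u)\Delta(a)=\Delta(a\so)J(u\ra a\st),\\
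(\id\tens\Delta_R)J(u)=(J\tens\id)\Delta_R(u).
\end{gather*}
\end{lemma}
\begin{proof}
(1) We have $(p\tens p)J=\id$. Given $t$ as stated, apply $p$ to the third factor of the assumed equation and multiply the last two factors. By (\ref{recover}), the result is $J((\id\tens p)t)=t$.

(2) The relation (\ref{cross}) gives
\[ (1\tens y)\Delta_R(x')=(-1)^{|y||x'|}\Delta_R(x'_0)(1\tens y\ra x'_1),\]
which is the first identity. It also gives $(1\tens y)\Delta(a)=\Delta(a\so)(1\tens y\ra a\st)$ and $\Delta_R(x)\Delta(a)=\Delta(a\so)\Delta_R(x\ra a\st)$, which together are the second. On $x\tens y$, both sides of the third are $x_0\tens x_1y_0\tens x_2y_1$.
\end{proof}

Let $\Pi:\Omega\to A$ and $\ue:\Lambda\to k$ be the projections to degree $0$. A coproduct $\Delta$ on $\Omega$ \emph{induces the coactions} if $(\Pi\tens\id)\Delta=\Delta_L$ and $(\id\tens\Pi)\Delta=\Delta_R$. A \emph{graded braided-super Hopf algebra} structure on $\Lambda$ is a degree-preserving crossed module morphism $\uD\eta=\eta^1\tens\eta^2$ which is an algebra map for the product above, is coassociative with counit $\ue$, and has an antipode in the category. The next result is the graded super case of \cite{Rad,Ma:skl}. It is quoted in \cite{MT}, but Lemma~\ref{J} allows us to prove it quickly.

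\begin{proposition}\label{radford}
The formula
\begin{equation}\label{bos}
\Delta(a\eta)=\Delta(a)\,J(\uD\eta)
\end{equation}
gives a bijection between graded super-Hopf algebra structures on $\Omega$ inducing the coactions and graded braided-super Hopf algebra structures on $\Lambda$.
\end{proposition}
\begin{proof}
Given such a $\Delta$, apply $\Pi$ to each of the three factors in the coassociativity law:
\begin{gather*}
(\Delta_L\tens\id)\Delta=(\id\tens\Delta)\Delta_L,\qquad(\Delta_R\tens\id)\Delta=(\id\tens\Delta_L)\Delta,\\
(\id\tens\Delta_R)\Delta=(\Delta\tens\id)\Delta_R.
\end{gather*}
By Lemma~\ref{J}, the first two show that $\Delta\eta=J(\uD\eta)$ for a unique $\uD\eta$, and the third shows that $\uD$ is a comodule map. So we may start from any degree-preserving comodule map $\uD$, define $\Delta$ by (\ref{bos}), and compare the axioms in turn.

\emph{Products.} By (E), (C) and Lemma~\ref{J}, $\Delta$ is an algebra map iff $\uD$ is an algebra map and a module map. We assume this from now on, so that by (G) the next two axioms need only be tested on $\Lambda$.

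\emph{Counits.} We have $(\Pi\tens\id)J(x\tens y)=1\tens\ue(x)y$ and $(\id\tens\Pi)J(x\tens y)=\Delta_R(x)\ue(y)$. Hence $\Delta$ induces the coactions iff $\ue$ is a counit for $\uD$, and in that case $\eps\Pi$ is a counit for $\Delta$.

\emph{Coassociativity.} Let $K(x\tens y\tens z)=x_0\tens x_1y_0\tens x_2y_1z$. As $\uD$ is a comodule map, (\ref{bos}) gives
\[ (\Delta\tens\id)\Delta\eta=K(\uD\tens\id)\uD\eta,\qquad(\id\tens\Delta)\Delta\eta=K(\id\tens\uD)\uD\eta.\]
Since $K$ has left inverse $p\tens p\tens p$, one coproduct is coassociative iff the other is.

\emph{Antipodes.} These exist automatically, by Takeuchi's argument \cite{Tak}. A map which agrees with the convolution unit in degree $0$ is inverted by a geometric series, finite in each degree. This applies to $\id_\Lambda$, and the terms of the series are crossed module morphisms. It also applies to $\id_\Omega*S\Pi$ and $S\Pi*\id_\Omega$, so $\id_\Omega$ is convolution invertible.
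\end{proof}

\section{Differential exterior algebras}

A \emph{differential} on $\Omega$ is a super-derivation $\extd$ of degree $1$ with $\extd^2=0$, and $(\Omega,\extd)$ is then a \emph{differential exterior algebra}. As in \cite{MT}, we do not suppose that $\Omega^1=A\extd A$, nor that $\Omega$ is generated in degrees $0$ and $1$. The pair is \emph{left covariant}, or \emph{bicovariant}, if $\Omega$ is so and $\extd$ commutes with the relevant coactions.

\subsection{Left covariant and bicovariant case}

The following two results are \cite[Propositions~3.2 and~3.3]{MT}, except that we let the first order datum $\omega$ vary as well. They form the setting of the main theorem. For $\omega:A^+\to\Lambda^1$ we write $\varpi=\omega\circ\pi$.

\begin{proposition}\label{left}
Let $\Omega=A\ltimes\Lambda$ be a left covariant algebra. The formulae
\begin{equation}\label{d}
\extd a=a\so\varpi(a\st),\qquad\extd\eta=\delta\eta
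\end{equation}
give a bijection between left covariant differentials on $\Omega$ and pairs $(\omega,\delta)$, where $\omega:A^+\to\Lambda^1$ is a right module map and $\delta$ is a differential on $\Lambda$ such that, for all $a\in A$ and $\eta\in\Lambda$,
\begin{gather}
(\delta\eta)\ra a-\delta(\eta\ra a)=\varpi(a\so)(\eta\ra a\st)-(-1)^{|\eta|}(\eta\ra a\so)\varpi(a\st),\label{act}\\
\delta\varpi(a)+\varpi(a\so)\varpi(a\st)=0.\label{MC}
\end{gather}
\end{proposition}
\begin{proof}
A left covariant $\extd$ preserves $\Lambda$, and by (\ref{recover}) it has the form (\ref{d}) with $\varpi(a)=p(\extd a)$. Conversely, a super-derivation of this form is left covariant by (G), as $\Delta_L\extd$ and $(\id\tens\extd)\Delta_L$ are super-derivations along $\Delta_L$ which agree on $A$ and $\Lambda$. It remains to decide when a linear map $\varpi:A\to\Lambda^1$ and a degree $1$ super-derivation $\delta$ of $\Lambda$ define a differential by (\ref{d}).

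On $A$ we have
\[ \extd(ab)-(\extd a)b-a\extd b=a\so b\so\big(\varpi(a\st b\st)-\varpi(a\st)\ra b\st-\eps(a\st)\varpi(b\st)\big).\]
Applying $p$, we see that the Leibniz rule on $A$ is equivalent to $\varpi(ab)=\varpi(a)\ra b+\eps(a)\varpi(b)$. This says that $\varpi(1)=0$ and that $\omega=\varpi|_{A^+}$ is a module map.

Next, $\extd$ is a super-derivation iff $w\mapsto\left(\begin{smallmatrix}w&0\\ \extd w&(-1)^{|w|}w\end{smallmatrix}\right)$ is an algebra map to $M_2(\Omega)$. So by (E), the super-derivations given on $A$ and $\Lambda$ extend to $\Omega$ iff the Leibniz rule gives the same value on the two sides of (\ref{cross}). These values are
\[ a\so\big((\delta\eta)\ra a\st+(-1)^{|\eta|}(\eta\ra a\st)\varpi(a\sth)\big),\qquad a\so\big(\varpi(a\st)(\eta\ra a\sth)+\delta(\eta\ra a\st)\big),\]
and by (C) they agree iff (\ref{act}) holds.

Finally, $\extd^2$ is a derivation, so it vanishes iff it does so on $\Lambda$ and on $A$. On $\Lambda$ it is $\delta^2$. On $A$ it is $\extd^2a=a\so\big(\delta\varpi(a\st)+\varpi(a\st)\varpi(a\sth)\big)$, which vanishes iff (\ref{MC}) holds.
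\end{proof}

We give $A^+$ its usual crossed module structure, by right multiplication and the adjoint coaction $a\mapsto a\st\tens(Sa\so)a\sth$.

\begin{proposition}\label{bi}
In Proposition~\ref{left}, $(\Omega,\extd)$ is bicovariant iff $\Lambda$ is a graded algebra in the category of right $A$-crossed modules and $\omega,\delta$ are right comodule maps.
\end{proposition}
\begin{proof}
The condition on $\Lambda$ was found in Section~2.1. The maps $\Delta_R\extd$ and $(\extd\tens\id)\Delta_R$ are super-derivations along $\Delta_R$, so (G) applies. They agree on $\Lambda$ iff $\delta$ is a comodule map. On $A$ their values are
\[ \Delta(a\so)\Delta_R\varpi(a\st),\qquad\Delta(a\so)\big(\varpi(a\sth)\tens(Sa\st)a\sfo\big).\]
By (C), these agree iff $\varpi$, or equivalently $\omega$, is a comodule map for the adjoint coaction.
\end{proof}

\subsection{Strongly bicovariant case}

We write $\extd_\tens=\extd\tens\id+(-1)^{|\ |}\tens\extd$ for the usual differential on the algebra $\Omega\tens\Omega$.

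\begin{definition}[\cite{MT}]
A differential exterior algebra $(\Omega,\extd)$ on $A$ is \emph{strongly bicovariant} if $\Omega$ is a graded super-Hopf algebra extending $A$ and $\Delta\extd=\extd_\tens\Delta$.
\end{definition}

In this situation $\Pi$ is a bialgebra map with $\Pi\extd=0$. Hence $(\Pi\tens\id)\Delta$ and $(\id\tens\Pi)\Delta$ make $\Omega$ bicovariant, and applying $\Pi$ to either factor of $\Delta\extd=\extd_\tens\Delta$ shows that $\extd$ commutes with them. The following theorem therefore describes all strongly bicovariant exterior algebras.

\begin{theorem}[{\cite[Theorem~3.7]{MT}}]\label{main}
Let $(\Omega,\extd)$ be a bicovariant differential exterior algebra on a Hopf algebra $A$, with data $(\Lambda,\omega,\delta)$ as in Propositions~\ref{left} and~\ref{bi}. It is strongly bicovariant, by a coproduct inducing its coactions, iff $\Lambda$ is a graded braided-super Hopf algebra in the category of right $A$-crossed modules and
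\begin{equation}\label{twisted}
\uD\delta\eta=\delta\eta^1\tens\eta^2+(-1)^{|\eta^1|}\eta^1\tens\delta\eta^2+(-1)^{|\eta^1|}(\eta^1)_0\tens\varpi((\eta^1)_1)\eta^2
\end{equation}
for all $\eta\in\Lambda$. The two coproducts determine each other by (\ref{bos}).
\end{theorem}
\begin{proof}
Let $\Delta$ and $\uD$ correspond as in Proposition~\ref{radford}. The maps $\Delta\extd$ and $\extd_\tens\Delta$ are super-derivations along $\Delta$. They agree on $A$, since $\extd a$ has degree $1$ and so
\[ \Delta\extd a=\Delta_R\extd a+\Delta_L\extd a=\extd a\so\tens a\st+a\so\tens\extd a\st.\]
By (G), they are equal iff they agree on $\Lambda$, that is, iff $J(\uD\delta\eta)=\extd_\tens J(\uD\eta)$ for all $\eta$. As $\delta$ is a comodule map, the Leibniz rule gives
\begin{equation}\label{key}
\begin{split}
\extd_\tens J(x\tens y)&=\delta(x_0)\tens x_1y+(-1)^{|x|}x_0\tens\big(x_1\delta y+x_1\varpi(x_2)y\big)\\
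&=J\big(\delta x\tens y+(-1)^{|x|}x\tens\delta y+(-1)^{|x|}x_0\tens\varpi(x_1)y\big).
\end{split}
\end{equation}
Since $J$ is injective, agreement on $\Lambda$ is exactly (\ref{twisted}).
\end{proof}

We see where the last term of (\ref{twisted}) comes from. The embedding $J$ places the function $x_1$ in the second tensor factor, and $\extd_\tens$ differentiates it.

\section{First order calculi and augmentations}

We did not use the first order theory above, and it is now a special case. A generalised first order calculus is an $A$-bimodule $\Omega^1$ with a derivation $\extd:A\to\Omega^1$. It is left covariant if $\Omega^1$ has a left coaction which is a bimodule map and commutes with $\extd$, and bicovariant if it has two commuting such coactions, one on each side.

\begin{corollary}[{\cite[Theorem~2.5]{MT}}]
Generalised left covariant (resp.\ bicovariant) first order calculi on $A$ are, up to isomorphism, $\Omega^1=A\tens\Lambda^1$ with $\extd a=a\so\tens\varpi(a\st)$, where $\omega:A^+\to\Lambda^1$ is any morphism of right modules (resp.\ right crossed modules). The standard sub-calculus $A\extd A$ is $A\tens\omega(A^+)$.
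\end{corollary}
\begin{proof}
Apply Propositions~\ref{left} and~\ref{bi} to $\Omega=A\oplus\Omega^1$, with zero product of $1$-forms. Then $\delta=0$, while (\ref{act}) and (\ref{MC}) hold trivially. The last claim follows from (\ref{d}) and $\varpi(a)=(Sa\so)\extd a\st$.
\end{proof}

We conclude with the Lie derivative of an augmentation. This is independent of Theorem~\ref{main}, and we include the argument, which is essentially that of \cite{MT}, for completeness. Here $[\ ,\ \}$ is the graded commutator.

\begin{proposition}[{\cite[Theorem~4.4]{MT}}]
Let $(\Omega,\extd)$ be strongly bicovariant, and let $i$ be a super-derivation and super-coderivation of degree $-1$ with $i^2=0$. Then $\CL=\extd i+i\extd$ is a derivation and coderivation commuting with $\extd$ and $i$. If $\extd=[\theta,\ \}$ for some $\theta\in\Omega^1$, then $\CL=[i(\theta),\ ]$.
\end{proposition}
\begin{proof}
The anticommutator of two odd super-derivations is a derivation, and $\CL$ commutes with $\extd$ and $i$ because their squares vanish. Define $i_\tens$ in the same way as $\extd_\tens$. Then $\Delta\CL=(\extd_\tens i_\tens+i_\tens\extd_\tens)\Delta=(\CL\tens\id+\id\tens\CL)\Delta$, the mixed terms cancelling because $\extd$ and $i$ anticommute with $(-1)^{|\ |}$. In the inner case, the Leibniz rule for $i$ gives $i([\theta,w\})=[i(\theta),w]-[\theta,i(w)\}$, as required.
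\end{proof}

\end{document}
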